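\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\wick}[1]{{:}#1{:}}
\begin{document}
\title{Fluctuation-induced splitting of the multicritical point in a model of the hexagonal easy-axis antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rigorous analysis is given of the three-dimensional lattice Landau-Ginzburg-Wilson model for the hexagonal easy-axis antiferromagnet in a field, at weak coupling near its stability boundary. The point where mean-field and scaling theories join three critical lines to the spin-flop boundary is shown to split in two. The spin-flop line ends at a triple point, where two other first-order lines form a corner, and the paramagnetic-linear boundary ends at a separate point. A one-loop renormalization-group calculation extends this structure to general couplings and gives a criterion for the absence of an umbilicus.
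\end{abstract}
\maketitle

Hexagonal antiferromagnets with weak easy-axis anisotropy, such as CsNiCl$_3$, show four phases in a field along the $c$ axis.\cite{collins} Cooling at low field takes the paramagnet (phase 1) into a linearly polarized state (phase 2) and then into an elliptical state (phase 3). A helical state (phase 4) lies above a first-order spin-flop line. In Landau theory the four phases meet at one point,\cite{landau} and scaling theory predicts that the 1-2, 2-3 and 1-4 lines arrive there tangent to the spin-flop line.\cite{kcp} Mailhot, Plumer and Caill\'e\cite{mpc} tested this picture by simulations on a $12^3$ lattice. Their data were consistent with scaling, but the 1-4 line bent toward lower temperature, so that the umbilicus familiar from bicritical points\cite{fisher} was missing. A five-loop analysis by Calabrese, Pelissetto and Vicari\cite{cpv} left two alternatives: the point is governed by the chiral $O(2)\times O(3)$ fixed point, or it is of first order. The second is favored by bootstrap bounds,\cite{boot} by experiments on the 1-4 line,\cite{quirion} and by some, though not all, simulations of the isotropic model.\cite{mc} Renormalization-group studies of other symmetries show that fluctuations can produce end points and triple points.\cite{dmf,aew} To our knowledge, the corresponding diagram has not been derived for the present system. The aim of this work is to derive it, with proof, in three dimensions and for three spin components.

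The underlying spin Hamiltonian is
\begin{equation}
{\cal H}_S=J_\parallel\sum_{\langle ij\rangle_c}{\bf S}_i\cdot{\bf S}_j
+J_\perp\sum_{\langle ij\rangle_{ab}}{\bf S}_i\cdot{\bf S}_j
+D\sum_i(S_i^z)^2-H\sum_iS_i^z ,
\label{spin}
\end{equation}
with $J_\parallel,J_\perp>0$ and $D<0$. Its order parameter is the amplitude $\psi=(\psi_\perp,\psi_z)\in\mathbb C^3$ of the mode at $(4\pi/3,0,\pi)$. We study the standard effective Hamiltonian for $\psi$,\cite{kcp,cpv} regularized on the cubic lattice:
\begin{equation}
\begin{split}
{\cal H}&=\tfrac12\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\sum_xV(\psi_x),\\
V&=\tfrac12r_\perp|\psi_\perp|^2+\tfrac12r_z|\psi_z|^2+\tfrac14\lambda|\psi|^4+\tfrac14v|\psi\cdot\psi|^2 .
\end{split}
\label{lgw}
\end{equation}
The Boltzmann weight is $e^{-\cal H}$, and the dot product contains no complex conjugation. Quartic anisotropies are added later. For all $\lambda,v>0$, mean-field theory puts the four-phase point at $r_\perp=r_z=0$.

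Let $\epsilon_k=2\sum_j(1-\cos k_j)$, let $\int$ denote the Brillouin-zone average, and put $G=\int\epsilon_k^{-1}$. We fix any $\kappa>0$, take $v$ small, and set
\begin{equation}
\lambda=\kappa v^2,\qquad r_i=v(t_i-4G),\qquad t_\perp=t-g/3,\qquad t_z=t+2g/3 .
\end{equation}
Thus $t$ is a temperature variable and $g$ measures the distance from the spin-flop field. It is convenient to define $t_*=\min\{t_\perp,(t_\perp+t_z)/2\}$.

The analysis combines reflection positivity with integration by parts. It will show that the free energy is governed by
\begin{equation}
U(\varphi)=\tfrac12t_\perp|\varphi_\perp|^2+\tfrac12t_z|\varphi_z|^2+\tfrac14\kappa n^2-\Phi(n),\qquad
\Phi(n)=\int\Big[\frac{2n}{\epsilon_k}-\ln\Big(1+\frac{2n}{\epsilon_k}\Big)\Big],
\end{equation}
where $n=|\varphi|^2$ and $\varphi$ ranges over the cone ${\cal C}=\{\varphi\cdot\varphi=0\}$. Let $U_0$ be the minimum on ${\cal C}$. There the real and imaginary parts of $\varphi$ are orthogonal and of equal length. Hence ${\rm Re}\,\varphi\varphi^\dagger$ has eigenvalues $(n/2,n/2,0)$, and $0\le|\varphi_z|^2\le n/2$. Minimizing over orientations leaves $u(n)=t_*n/2+\kappa n^2/4-\Phi(n)$.

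The function $\Phi'$ is bounded and strictly concave. It vanishes at $n=0$, where its slope is infinite because $\int\epsilon_k^{-2}=\infty$. The same holds for $\Phi(n)/n=\int_0^1\Phi'(sn)\,ds$. Therefore
\begin{equation}
t_0=\max_{n>0}\,[\,2\Phi(n)/n-\kappa n/2\,]
\end{equation}
is positive and is attained at a unique $n_0>0$. The minimum of $u$ is at $n=0$ for $t_*>t_0$, and at both $0$ and $n_0$ for $t_*=t_0$. For $t_*<t_0$ it is at a single point $n_*\ge n_0$, since $u'$ is strictly convex. We extend $n_*$ continuously by $n_*=n_0$ for $t_*\ge t_0$.

To state the results, let $\Lambda$ be a periodic box whose sides are powers of two, and let $m=|\Lambda|^{-1}\sum_x\psi_x$. Let $p$ be the limit of $|\Lambda|^{-1}\ln Z$ on cubes of side $L\to\infty$. Fix any $g_1>2t_0$ and restrict $(t,g)$ to $|g|\le g_1$, $|t|\le t_0+g_1+1$. Terms $o(1)$ vanish as $v\to0$, uniformly in this rectangle. The sign $\simeq$ means equality up to $o(1)$ with probability $1-o(1)$, the limit $L\to\infty$ being taken first. For all sufficiently small $v>0$ the following statements hold.

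(i) There is a continuous line of first-order transitions,
\begin{equation}
t_c(g)=t_0+\max\{g/3,\,-g/6\}+o(1),
\label{tc}
\end{equation}
across which $-2\partial p/\partial t$ jumps by $n_0+o(1)$.

(ii) For $t<t_c(g)$ there is long-range order. It is helical for every $g>0$ and elliptical (nearly circular) for every $g<0$:
\begin{equation}
\sqrt v\,m\simeq\sqrt{n_*/2}\;e^{i\theta}\times
\begin{cases}\hat x\pm i\hat y,&g>0,\\ \hat z+i\hat e,&g<0,\end{cases}
\label{order}
\end{equation}
for some phase $\theta$ and unit vector $\hat e\perp\hat z$. The segment $g=0$, $t<t_c(0)$ is a first-order spin-flop line, across which $2\partial p/\partial g$ jumps by $n_*/2+o(1)$.

(iii) Every chord of $t_c$, however short, has slope $1/3+o(1)$ in $g\ge0$ and $-1/6+o(1)$ in $g\le0$. The two branches thus form a corner, and neither is tangent to the spin-flop line.

(iv) For $t>t_c(g)$ one has $m_\perp\simeq0$ and $|m_z|^2\simeq\max\{-t_z,0\}$.

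(v) On any fixed compact subset of $\{t_*>t_0,\ t_z>0\}$, with $v$ small enough for that subset, the system is paramagnetic. The infinite-volume two-point function decays exponentially, at a rate at least $c\sqrt v$.

These results are summarized in Fig.~\ref{fig}. As $v\to0$ the triple point tends to $(t,g)=(t_0,0)$, whereas the 1-2 line $t_z=0$ ends at $(4t_0/3,-2t_0)$. Between them lies a direct 1-3 transition, which is absent from the diagram of Refs.~\onlinecite{landau,kcp,mpc}. A discontinuity at $g=0$ is expected from the Coleman-Weinberg mechanism.\cite{cw} The new content is the arrangement of the four phases around it.

Three standard consequences of reflection positivity are used in the proofs.\cite{rp} First, the transfer matrix is positive, so that doubling a side at most squares $Z$. Hence $p$ exists and $Z\ge e^{p|\Lambda|}$. Second, regarding $\psi$ as a real six-component field, Gaussian domination states that $\langle e^{(f,\psi)}\rangle\le e^{(f,(-\nabla^2)^{-1}f)/2}$ whenever $\sum_xf_x=0$. With $\eta_x=\psi_x-m$ and $\|F\|_q=\langle|F|^q\rangle^{1/q}$, this gives
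\begin{equation}
\|\eta_x\|_q\le C_q .
\label{ir}
\end{equation}
Constants $c$, $C$, $C_q$ are independent of $v$ and $\Lambda$. Third, let $\Lambda$ be tiled by $\cal N$ cubes sharing faces, an even number in each direction. The chessboard estimate bounds the probability of a reflection-symmetric event in one cube by the $\cal N$th root of the probability that it occurs in every cube. The use of such bounds to prove a jump follows Ref.~\onlinecite{gap}.

We begin with the free energy. For $\varphi\in\cal C$,
\[
V(\varphi/\sqrt v+\eta)=U(\varphi)-2Gn+\Phi(n)+|\varphi\cdot\eta|^2+O\big(\sqrt v\,(1+|\eta|^4)\big).
\]
The term $|\varphi\cdot\eta|^2$ gives a squared mass $2n$ to two of the six components. Their free energy rises by $\int\ln(1+2n/\epsilon_k)=2Gn-\Phi(n)$. Apply the Gibbs variational inequality with this Gaussian as trial state, adding a squared mass $v$ to every component. With $p_0=3\int\ln(2\pi/\epsilon_k)$, the result is
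\begin{equation}
p\ge p_0-U_0-C\sqrt v .
\label{lower}
\end{equation}

For a matching upper bound, let $\ell$ be the power of two in $[v^{-1/100},2v^{-1/100})$. Call a set of sites good if some $\varphi\in\cal C$ satisfies $U(\varphi)\le U_0+\ell^{-1/2}$ and $|\sqrt v\,\psi_x-\varphi|\le1/\ell$ throughout the set. Call it bad otherwise. We claim that the bad configurations of the torus of side $\ell$ have total weight
\begin{equation}
Z_\ell^{\rm bad}\le\exp[\ell^3(p_0-U_0)-\ell^{5/2}/2].
\label{upper}
\end{equation}

To see this, put $\varphi=\sqrt v\,m$. Then $\sum_xV\ge\ell^3(c|\varphi|^4-C)$, and the gradient energy is at least $\max_x|\eta_x|^2/(3\ell)$. Half of that energy suffices to integrate over $\eta$ at a cost $e^{C\ell^3}$. The Jacobian is bounded by a power of $1/v$. Thus $Z_\ell\le e^{C\ell^3}$, and configurations with $|\varphi|$ above a large constant or with $\max|\eta_x|>\ell^3$ are negligible in (\ref{upper}). For the others,
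\[
\tfrac12\sqrt v\,\psi_x\cdot\psi_x=b+\varphi\cdot\eta_x+O(\sqrt v\,\ell^6),\qquad b=\varphi\cdot\varphi/(2\sqrt v).
\]
Use $|a+a'|^2\ge(1-\sqrt v)|a|^2-|a'|^2/\sqrt v$, together with $\sum_x\eta_x=0$ and $\sqrt v\,\ell^{15}\to0$. This gives
\[
\sum_xV(\psi_x)\ge\ell^3\big[U(\varphi)-2Gn+\Phi(n)+\tfrac12|b|^2\big]+\sum_x|\varphi\cdot\eta_x|^2-1 .
\]
The integral over $\eta$ is now Gaussian. Replacing its momentum sum by an integral costs $O(\ell^2)$ in the exponent, since the summand has gradient $O(1/|k|)$. The weight of $\varphi$ is therefore at most
\[
\exp\{\ell^3[p_0-U(\varphi)-|b|^2/2]+C\ell^2\}.
\]
Values of $|b|$ above a large constant are negligible. Otherwise $\varphi$ lies within $|\varphi\cdot\varphi|^{1/2}\le Cv^{1/4}$ of $\cal C$, as one sees by shortening the major axis of its polarization ellipse. A bad configuration must then have $U(\varphi)\ge U_0+\ell^{-1/2}-Cv^{1/4}$, which proves (\ref{upper}).

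Now tile a larger box by cubes of side $\ell/2$ and require all of them to be bad. Along an axis of length $j\ell$, the constrained partition function has the form ${\rm Tr}({\cal B}{\cal B}^T)^j\le({\rm Tr}\,{\cal B}{\cal B}^T)^j$, where $\cal B$ is the kernel of one slab of cubes. Applying this along each axis bounds it by $(Z_\ell^{\rm bad})^{|\Lambda|/\ell^3}$. The chessboard estimate and (\ref{lower}) yield
\begin{equation}
{\rm Prob}(\hbox{a given cube is bad})\le(Z_\ell^{\rm bad}e^{-p\ell^3})^{1/8}\le e^{-\ell^{5/2}/20}.
\label{bad}
\end{equation}

To prove (i), define
\[
Q=v|\Lambda|^{-1}\sum_x{\rm Re}\,\psi_x\psi_x^\dagger,\qquad\rho={\rm Tr}\,Q,\qquad\sigma=Q_{zz}-\rho/3 .
\]
The parameters enter $\cal H$ only through $|\Lambda|(t\rho+g\sigma)/2$, so that
\begin{equation}
\langle e^{s|\Lambda|\rho/2}\rangle=Z(t-s,g)/Z(t,g),
\label{tilt}
\end{equation}
and similarly for $\sigma$. Consequently $\rho$ and $\sigma$ converge in probability to $-2\partial_tp$ and $-2\partial_gp$ wherever these derivatives exist. The choice $s=1$ also shows that $\|\rho\|_q\le C_q$ in every box with sides at least $\ell$.

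By (\ref{ir}) and (\ref{bad}), $\sqrt v\,m\simeq\varphi$ and $Q\simeq{\rm Re}\,\varphi\varphi^\dagger$ for some $\varphi\in\cal C$ with $U(\varphi)\le U_0+o(1)$. By compactness, either $-2\partial_tp=o(1)$ and $t_*\ge t_0-o(1)$, or $-2\partial_tp=n_*+o(1)$ and $t_*\le t_0+o(1)$. Since $-2\partial_tp$ is monotone in $t$, it jumps across the excluded interval at exactly one point $t_c(g)$, which obeys (\ref{tc}). The regions $t>t_c$ and $t<t_c$ are open, because the subdifferential of the convex function $p$ is upper semicontinuous. Hence $t_c$ is continuous, and (i) follows.

For (ii), Eq.~(\ref{tilt}) with small $s<0$ selects $|\varphi|^2\simeq n_*$ at every $t<t_c$. Rotate a whole configuration by $R\in O(3)$. Only the term $g|\Lambda|Q_{zz}/2$ changes. Given the orbit, the unit vector $\nu=R^T\hat z$ therefore has density proportional to $\exp(-g|\Lambda|\,\nu\cdot Q\nu/2)$. As $L\to\infty$, $Q_{zz}$ approaches the smallest eigenvalue of $Q$ for any $g>0$ and the largest for any $g<0$. Thus $|\varphi_z|^2\simeq0$ or $n_*/2$, which is (\ref{order}). The corresponding values $\sigma\simeq-n_*/3$ and $n_*/6$ give the jump.

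For (iii), take two points $P,P'$ on the line with $g>0$. Approaching each from both sides shows that $-2\partial p$ contains there a vector $o(1)$ and a vector $n_0(1,-1/3)+o(1)$. Convexity requires $(a-a')\cdot(P-P')\le0$ for all $a\in-2\partial p(P)$ and $a'\in-2\partial p(P')$. The two mixed choices give
\[
|(1,-1/3)\cdot(P-P')|\le o(1)\,|P-P'| .
\]
For $g<0$ the vector $(1,-1/3)$ is replaced by $(1,1/6)$. Chords ending at $g=0$ follow by continuity.

Phases 1 and 2 differ in free energy only by $O(v)$, so (iv) and (v) need a finer argument. Let the sides of $\Lambda$ lie in $[L,2L]$ with $L\ge v^{-1/2}$. For $v^{4/5}\le\mu\le1$ define
\[
h=(-\nabla^2+\mu)^{-1}({\bf 1}_{\{0\}}-|\Lambda|^{-1}),\qquad
\xi=\mu\sum_yh_y\eta_y,\qquad E=\sum_yh_yV'(\psi_y),
\]
where $V'$ is the gradient of $V$. Then $\sum h_y=0$ and $\sum|h_y|\le2/\mu$. The Fourier representation gives $|h_y|\le C$, $h_0=G+O(\sqrt\mu)$ and $\mu\sum h_y^2=O(\sqrt\mu)$. Gaussian domination gives $\|\xi\|_q\le C_q\mu^{1/4}$. Subtracting $V'(m)$ from each term of $E$ and using (\ref{ir}),
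\[
\|E\|_q\le C_q\delta_{2q}/\mu,\qquad\delta_q=v+\big\|v|m|^2\big\|_q .
\]
Integration by parts with $\partial_h=\sum_yh_y\,\partial/\partial\psi_y^\alpha$ yields, for any polynomial $F$,
\begin{equation}
\langle(\eta_0^\alpha-\xi^\alpha)F\rangle=\langle\partial_hF\rangle-\langle E^\alpha F\rangle .
\label{ibp}
\end{equation}

Wick monomials of variance $G$ are defined by $\wick{\eta^\alpha\eta^B}=\eta^\alpha\wick{\eta^B}-G\partial_\alpha\wick{\eta^B}$, with $B$ a multi-index. Let $X_A=\sum_xw_x\wick{\eta_x^A}$, where $1\le|A|\le3$, $\sum|w_x|\le2$ and $|w_x|\le\omega$. Write $\eta^A=\eta^\alpha\eta^B$ and take $q$ even. Apply (\ref{ibp}), translated to $x$, to $F=\wick{\eta_x^B}X_A^{q-1}$, and sum with weights $w_x$. Since $\|\partial_hX_A\|_q\le C_q\omega/\mu$, H\"older's inequality gives
\[
\|X_A\|_q^q\le C_q(\mu^{1/4}+\delta_{4q}/\mu)\|X_A\|_q^{q-1}+C_q(\omega/\mu)\|X_A\|_q^{q-2},
\]
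and hence
\begin{equation}
\|X_A\|_q\le C_q\big[\mu^{1/4}+\delta_{4q}/\mu+(\omega/\mu)^{1/2}\big].
\label{X}
\end{equation}
Let $X$ be the largest $|X_A|$ for the uniform weights $w_x=1/|\Lambda|$.

This quantity controls the distribution of $m$. Wick ordering of $|\psi\cdot\psi|^2/4$ produces $2G|\psi|^2$, so that up to a constant
\[
V/v=\wick{Y(\psi)}+\tfrac14\kappa v|\psi|^4,\qquad
Y(\psi)=\tfrac12t_\perp|\psi_\perp|^2+\tfrac12t_z|\psi_z|^2+\tfrac14|\psi\cdot\psi|^2 .
\]
Expand $\wick{Y(m+\eta)}=\sum_A\partial^AY(m)\wick{\eta^A}/A!$ and sum over sites. The terms linear in $\eta$ cancel, and the quartic ones do not involve $m$. Given $\eta$, the density of $m$ is thus proportional to $e^{-v|\Lambda|\hat Y(m)}$, with
\begin{equation}
\hat Y(m)=Y(m)+\tfrac14\kappa v|m|^4+O\big((X+v)(|m|+|m|^2)\big).
\label{Y}
\end{equation}

Suppose that $t>t_c(g)$. Since $v|m|^2\le\rho$, Eq.~(\ref{tilt}) with small $s>0$ shows that $\delta=\limsup_{L\to\infty}\delta_8$ is $o(1)$. Taking $q=2$ and $\mu=\delta^{4/5}$ in (\ref{X}) gives $X\simeq0$. Here $t_*\ge t_0/2$. Put $s=|m_z|^2-|m_\perp|^2$ and note that $|m\cdot m|\ge s_+=\max\{s,0\}$. It follows that $Y\ge t_*|m|^2/2-g^2/16$. By (\ref{Y}) and Laplace's method, $m$ concentrates within $o(1)$ of the minima of $Y$. For $t_z\ge0$ the only minimum is $m=0$. For $t_z<0$,
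\[
Y\ge t_*|m_\perp|^2+\tfrac12t_zs+\tfrac14s_+^2\ge-\tfrac14t_z^2,
\]
with equality throughout exactly when $m_\perp=0$ and $|m_z|^2=-t_z$. This proves (iv).

To prove (v), we first show that $Z$ is nearly Gaussian on the scale of the correlation length. Take $L\in[K/\sqrt v,2K/\sqrt v)$, with $K\ge1$ fixed. In the region considered, $U\ge(t_*-t_0)n/2$ on $\cal C$ and $Y\ge c|m|^2$. By (\ref{bad}), all cubes are good except with probability smaller than any power of $v$. Together with $\|\rho\|_q\le C_q$, this gives $\delta_q\le C_qv^{1/200}$. Equation (\ref{X}) with $\mu=v^{1/250}$ then gives $\|X\|_q\le C_qv^{1/1000}$ for every $q$. So $X$ exceeds a given small constant with probability smaller than any power of $v$.

When $X$ is below such a constant, put $s=X+v+(v|\Lambda|)^{-1/2}$. By (\ref{Y}), $\hat Y\le Cs^2$ for $|m|\le s$, and $\hat Y\ge c|m|^2$ for $|m|\ge Cs$. As $v|\Lambda|s^2\ge1$, the conditional $q$th moment of $|m|$ is at most $C_qs^q$. Hence $\|m\|_q\le C_q(\|X\|_q+v^{1/4})$, and so $\delta_q\le C_qv$. A second use of (\ref{X}), with $\mu=v^{4/5}$, gives $\|m\|_q\le C_qv^{1/5}$.

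Now fix $\mu=v^{6/11}$ and insert the Wick expansion of $V'$ into $E$. The term independent of $\eta$ drops out because $\sum h_y=0$. Apart from $O(v^2/\mu)$, $E$ is then $v/\mu$ times a combination of sums $X_A$ with weights $w=\mu h$, whose coefficients are polynomials in $m$. Apply (\ref{X}) with $\omega=C\mu$ and with $\mu^{2/3}$ in place of $\mu$. Each sum is $O(\mu^{1/6})$, so that
\[
\|E\|_2\le Cv\mu^{-5/6}=C\mu .
\]
The variable $\zeta=m+\xi$ obeys $\|\zeta\|_q\le C_q\mu^{1/4}$ and $\psi_0-\zeta=\eta_0-\xi$. Equation (\ref{ibp}) therefore reads
\begin{align*}
\langle\wick{\psi_0^\alpha\psi_0^A}\zeta^B\rangle={}&\langle\wick{\psi_0^A}\zeta^\alpha\zeta^B\rangle
+(h_0-G)\langle(\partial_\alpha\wick{\psi_0^A})\zeta^B\rangle\\
&+\mu\sum_yh_y^2\,\langle\wick{\psi_0^A}\,\partial_\alpha\zeta^B\rangle+O(\mu).
\end{align*}
Induction on $|A|$ gives $\langle\wick{\psi_0^A}\zeta^B\rangle=O(\mu^{(|A|+|B|)/4})$ for $|A|+|B|\le4$. In particular, $\langle\wick{|\psi_0\cdot\psi_0|^2}\rangle=O(v^{6/11})$.

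Dropping a constant per site, write ${\cal H}={\cal H}_0+{\cal W}$. Here ${\cal H}_0$ is Gaussian with squared masses $vt_i$, and ${\cal W}=\frac14\sum_x(v\wick{|\psi_x\cdot\psi_x|^2}+\kappa v^2|\psi_x|^4)$. Under ${\cal H}_0$ each component has variance $G+O(\sqrt v)$, so that $\langle{\cal W}\rangle_0=O(v^2|\Lambda|)$. Jensen's inequality in both directions gives
\begin{equation}
-Cv^2|\Lambda|\le-\langle{\cal W}\rangle_0\le\ln(Z/Z_0)\le-\langle{\cal W}\rangle\le Cv^{17/11}|\Lambda| .
\label{gauss}
\end{equation}
Both extremes tend to zero, since $|\Lambda|\le64K^3v^{-3/2}$.

We pass to infinite volume by the purity-doubling argument used for the Haldane gap\cite{haldane} and extended to higher dimensions by Grover.\cite{grover} The version needed here is short. Define
\[
\Delta(L_1;L_2,L_3)=2\ln Z(L_1,L_2,L_3)-\ln Z(2L_1,L_2,L_3)\ge0 ,
\]
which is unaffected by a constant per site. Let $\tau_0\ge\tau_1\ge\dots$ be the eigenvalues of the transfer matrix along the first axis, and put $\Sigma=\sum_{j>0}(\tau_j/\tau_0)^{L_1}$. Then $\ln(1+\Sigma)\le\Delta\le2\Sigma$, and doubling $L_1$ replaces $\Sigma$ by at most $\Sigma^2$. This gives the first of the inequalities
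\begin{align*}
\Delta(2L_1;L_2,L_3)&\le3\Delta(L_1;L_2,L_3)^2\qquad\hbox{if }\Delta(L_1;L_2,L_3)\le0.1,\\
\Delta(L_1;2L_2,L_3)&\le2\Delta(L_1;L_2,L_3)+\Delta(L_2;2L_1,L_3).
\end{align*}
In the second, the two sides differ by exactly $2\Delta(L_2;L_1,L_3)\ge0$. If $\Delta_L=\Delta(L;2L,2L)\le10^{-3}$, these give in turn
\[
\Delta(L;4L,2L)\le3\Delta_L,\qquad\Delta(L;4L,4L)\le7\Delta_L,\qquad\Delta_{2L}\le147\Delta_L^2 .
\]

For ${\cal H}_0$ one has $\Delta_L=\sum\ln\coth(L\Omega/2)$. The sum is over components and transverse momenta, with $2\cosh\Omega=2+\epsilon_{k_\perp}+vt_i$, and is at most $Ce^{-cK}$. By (\ref{gauss}), the starting condition is met by choosing $K$ large and then $v$ small. Iteration gives $\Delta_{L'}\le e^{-cL'/L}$ for all $L'=2^jL$, and $\tau_1/\tau_0\le e^{-c/L}$ on the corresponding cross sections. In the spectral expansion of the two-point function on the cube of side $2L'$, excited states propagating the long way around contribute nothing as $L'\to\infty$, by the Schwarz inequality. The leading eigenvector is even in $\psi$, so the remaining terms decay as $(\tau_1/\tau_0)^{|x|_\infty}$. This completes the proof of (v).

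The splitting survives the three quartic anisotropies identified in Ref.~\onlinecite{cpv}, when these are of order $v^2$. Replace $\lambda|\psi|^4/4$ by $v^2W(\psi)$, where $W$ is any quartic form of the easy-axis symmetry that is positive for $\psi\ne0$. On $\cal C$ it equals $\kappa(s)n^2/4$, with $s=|\varphi_z|^2/n\in[0,1/2]$. Minimizing first over $n$ changes (\ref{tc}) into
\[
t_c(g)=\max_s\,[\,t_0(\kappa(s))-g(s-1/3)\,]+o(1),
\]
and the jump is at least $\min_sn_0(\kappa(s))-o(1)$. Above the limiting line $t_*\ge\min_st_0(\kappa(s))>0$, and $U\ge cn$ on $\cal C$ for compact sets of parameters. The proofs of (i), (iv) and (v) use no other property of the $\lambda$ term than positivity and degree, so they carry over.

It remains to compare with the spin model (\ref{spin}), for which $\lambda/v$ is not small. This step is a leading-order renormalization-group calculation in $4-\varepsilon$ dimensions and is not part of the theorem. Suitably normalized, the one-loop term $-\frac18{\rm Tr}(V'')^2$ gives the known flow\cite{kawamura}
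\begin{align*}
\dot\lambda&=\varepsilon\lambda-7\lambda^2-4\lambda v-4v^2,&\dot v&=\varepsilon v-6\lambda v-3v^2,\\
\dot r_s&=(2-4\lambda-2v)r_s,&\dot r_a&=(2-\lambda-2v)r_a ,
\end{align*}
where $r_s=(2r_\perp+r_z)/3$, with the tadpole shift removed, and $r_a=r_z-r_\perp$. The ratio $y=\lambda/v$ obeys $\dot y=-v(y^2+y+4)$. Every weak-coupling trajectory with $v>0$ therefore reaches $\lambda=\kappa v^2$ while $v$ is still small. At that scale the one-loop free energy has the form $U$, and Fig.~\ref{fig} applies. The only change of shape is that $r_a/r_s$ has been multiplied by
\begin{equation}
\Gamma=\exp\int_0^{y_0}\frac{3y\,dy}{y^2+y+4}.
\end{equation}
A single-site term $({\bf S}^2)^2$ averages over the magnetic cell to a multiple of $2|\psi|^4+|\psi\cdot\psi|^2$. Thus $y_0=2$ for weak anisotropy, and
\[
\Gamma=(5/2)^{3/2}\exp\big[-\sqrt{3/5}\,\arctan\sqrt{3/5}\,\big]\approx2.37 .
\]

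We take the bare masses from molecular-field theory. Let $M$ be the uniform moment induced by the field. To first order in $D$ and $M^2$, the inverse susceptibilities of a classical unit spin give
\[
r_\perp=3T(1+\tfrac35M^2)-\tfrac25D-J_0,\qquad r_z=3T(1+\tfrac95M^2)+\tfrac45D-J_0,
\]
with $J_0=2J_\parallel+3J_\perp$. A line of slope $dt/dg=\gamma$ in Fig.~\ref{fig} obeys $dr_s=\gamma\Gamma\,dr_a$, that is,
\begin{equation}
d\ln T/dM^2=-1+\tfrac65\gamma\Gamma .
\end{equation}
The 1-4, 1-3 and 1-2 lines have $\gamma=1/3$, $-1/6$ and $-2/3$, which give $-0.05$, $-1.47$ and $-2.90$. An umbilicus requires the first of these to be positive, that is, $\Gamma>5/2$. At a fixed point with crossover exponent above unity, $\Gamma$ would grow without limit. Along the runaway flow it stays finite and falls short of the threshold. The boundary of the paramagnet then moves to lower temperature above the spin-flop field and to higher temperature below it. These are the signs reported in Ref.~\onlinecite{mpc}. The margin is small, however, and higher orders or strong correlations along the chains could reverse the sign for the 1-4 line.

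To summarize, fluctuations in the model (\ref{lgw}) replace the four-phase point by a triple point and a separate end point of the 1-2 line, and replace the predicted tangency by a corner with slopes in the ratio $-2+o(1)$. This has been proved in three dimensions for $\lambda=\kappa v^2$, with any $\kappa>0$ and $v$ small. For the fixed-length spin model it rests on the one-loop argument. The order of the 1-2 transition, expected to be of $XY$ type, is not determined here. The transverse order in phase 2, and any order in strips of width $o(1)$ along the edges of phase 1, are shown only to vanish as $v\to0$. A short first-order 1-3 segment just below the spin-flop field would be the experimental signature of this structure.

\begin{figure}
\begin{picture}(210,190)
\thicklines
\put(20,120){\line(1,0){80}}
\put(100,120){\line(1,3){20}}
\put(100,120){\line(1,-6){19}}
\thinlines
\put(110,60){\line(2,-3){36}}
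\put(100,120){\circle*{4}}\put(106,116){TP}
\put(110,60){\circle*{4}}\put(116,61){EP}
\put(165,100){1}\put(125,10){2}\put(60,65){3}\put(60,150){4}
\put(5,5){\vector(1,0){25}}\put(33,2){$t$}
\put(5,5){\vector(0,1){25}}\put(2,35){$g$}
\end{picture}
\caption{Phase diagram of the model (\ref{lgw}) as $v\to0$, with the paramagnetic (1), linear (2), elliptical (3) and helical (4) regions. Heavy lines are of first order. The triple point TP is at $(t,g)=(t_0,0)$ and the end point EP of the 1-2 line is at $(4t_0/3,-2t_0)$.}
\label{fig}
\end{figure}
\end{document}
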